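\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\mathrm{e}_p}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\Poly}{\mathrm{Poly}}
\DeclareMathOperator{\dv}{div}

\title{Correlation Testing for Affine Invariant Properties:\\
$q$ Queries Reach Only Degree $O(\sqrt q)$}
\author{Claude}
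\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Lovett proved that if correlation with a sparse affine invariant property of functions $\F_p^n\to\F_p$ is testable with $q$ queries, and $p\ge q-1$, then it is equivalent to correlation with polynomials of some degree $k\le q-1$. We improve both parameters by a square root: the degree is always $O(\sqrt q)$, and the equivalence holds once $p\ge C\sqrt q$, for an absolute constant $C$. For every prime we also show that $k+1\le(p-1)\log_p q$, and that this bound is optimal up to an additive constant depending on $p$.

The main step is to show that the average over any affine configuration of at most $ck^2$ points can be made to vanish on a bounded function that correlates with a polynomial of degree $k$. We place the configuration on an algebraic curve, and build the Fourier expansion of the function by an infinite sequence of corrections.
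\end{abstract}

\noindent{\sc Keywords:} property testing, higher-order Fourier analysis, algebraic curves.

\tableofcontents

\section{Introduction}

The linearity test of Blum, Luby and Rubinfeld~\cite{BLR} and the uniformity norms of Gowers~\cite{Gow} show that a few values of a function can reveal a weak correlation with a low degree polynomial. Hatami and Lovett~\cite{HL} proved a converse: over a field that is large compared with the number of queries, polynomials account for every affine invariant property whose correlation can be tested in this way.

Their theorem bounds the degree, and the required size of the field, linearly in the number of queries. A linear bound is what one gets from interpolation, since $k+2$ values are needed to see any constraint on a polynomial of degree $k$. A correlation test has a harder task. It must respond to \emph{every} function that correlates with such a polynomial, and the rest of that function may be designed to cancel the response. We show that this cancellation can always be arranged unless the test makes $\Omega(k^2)$ queries.

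\subsection{Notations}

Throughout, $p$ is a prime, $\e(\theta)=e^{2\pi i\theta}$ and $\ep(a)=\e(a/p)$. We write $\ff$ for $\F_p$-valued functions and $f$ for complex-valued ones, and put $\langle f,g\rangle=\E_xf(x)\overline{g(x)}$ and $(f\otimes g)(x,y)=f(x)g(y)$. The functions $f\otimes1$ are the \emph{lifts} of $f$. For a set $D$ of functions $\F_p^n\to\F_p$, let
\[
\|f\|_{u(D)}=\sup_{\mathrm g\in D}|\langle f,\ep(\mathrm g)\rangle|.
\]
The set of polynomials $\F_p^n\to\F_p$ of degree at most $k$ is denoted $\Poly_k$. A sequence $(\ff_n)$ is \emph{unbiased} if $\E\,\ep(\ff_n)\to0$.

\subsection{Gowers uniformity norms}

These are defined by $\|f\|_{U^1}=|\E f|$ and $\|f\|_{U^{k+1}}^{2^{k+1}}=\E_h\|f(\cdot+h)\overline f\|_{U^k}^{2^k}$. One always has $\|f\|_{u(\Poly_k)}\le\|f\|_{U^{k+1}}$. When $k\le p$, a sequence of functions bounded by $1$ satisfies
\begin{equation}\label{eq:classical}
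\|f_n\|_{u(\Poly_k)}\to0\quad\Longleftrightarrow\quad\|f_n\|_{U^{k+1}}\to0 .
\end{equation}
This is due to Bergelson, Tao and Ziegler for $k<p$ (see~\cite{TZ}). For $k=p$ see Berger, Sah, Sawhney and Tidor~\cite{BSST}, who also show that it fails for every $k>p$.

\subsection{Correlation testable properties}

As in~\cite{HL}, a family $\cD=\{D_n\}$ of sets of functions $\F_p^n\to\F_p$ is a \emph{proper dual} if it satisfies three conditions.
\begin{itemize}
\item {\bf A1 (Consistency).} Adding dummy variables to a member of $\cD$ gives a member of $\cD$.
\item {\bf A2 (Affine invariance).} Each $D_n$ is closed under invertible affine changes of variables.
\item {\bf A3 (Sparsity).} $|D_n|\le p^{o(p^n)}$.
\end{itemize}
We always assume that $\cD$ contains a nonconstant function.

\begin{definition}[Correlation testable properties]\label{def:test}
The family $\cD$ is \emph{correlation testable with $q$ queries} if for every $\varepsilon>0$ there are $\delta,\theta>0$ with the following property. For all large $n$, some randomized $q$-query algorithm accepts every $\ff$ with $\|\ep(\ff)\|_{u(D_n)}\ge\varepsilon$ with probability at least $\theta$ greater than it accepts any $\ff$ with $\|\ep(\ff)\|_{u(D_n)}\le\delta$.
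\end{definition}

The algorithm may be adaptive, may depend on $\varepsilon$, and may toss coins in its final decision. In particular, all the tests of~\cite{HL} are included.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that the following holds for every prime $p$. If a proper dual $\cD$ is correlation testable with $q$ queries, then there is an integer
\[
1\le k\le\min\bigl\{\,C\sqrt q,\ \ q-2,\ \ (p-1)\log_pq-1\,\bigr\}
\]
such that every unbiased sequence $(\ff_n:\F_p^n\to\F_p)$ satisfies
\[
\|\ep(\ff_n)\|_{U^{k+1}}\to0\quad\Longrightarrow\quad
\|\ep(\ff_n)\|_{u(D_n)}\to0\quad\Longrightarrow\quad
\|\ep(\ff_n)\|_{u(\Poly_k)}\to0 .
\]
If $p\ge k$, and in particular if $p\ge C\sqrt q$, the three conditions are equivalent.
\end{theorem}

The main theorem of~\cite{HL} gives this equivalence for $p\ge q-1$, with the bound $k\le q-1$. The integer $k$ is determined by $\cD$, as one sees by taking the $\ff_n$ to be random polynomials. We call it the \emph{degree} of $\cD$. Over any fixed field, the last of our three bounds is optimal up to an additive constant.

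\begin{theorem}[Optimality over a fixed field]\label{thm:sharp}
For every prime $p$ and every $k\ge1$, there is a proper dual of degree $k$ that is correlation testable with at most $4^p\,p^{(k+1)/(p-1)}$ queries.
\end{theorem}

Thus the least number of queries that reaches degree $k$ is $\Theta_p(p^{k/(p-1)})$. For odd $p$ this is exponentially smaller than the $2^{k+1}$ queries of the Gowers test. It has the same order as the size of the basic test for Reed--Muller codes in the low error regime~\cite{KR,JPRZ}. When $p$ is large compared with $q$, we do not know whether $\sqrt q$ is the right order.

\paragraph{Paper organization}
Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:forms} and~\ref{sec:hofa} collect what we need on linear forms and on higher-order Fourier analysis. Section~\ref{sec:char} deduces Theorem~\ref{thm:main} from a vanishing theorem, which is proved in Section~\ref{sec:zero}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:tests}, and Section~\ref{sec:end} lists open problems.

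\section{Proof overview}\label{sec:overview}

\subsection{From tests to patterns}
A $q$-query test sees only averages of $f$ over signed affine configurations of at most $q$ points, which we call patterns. If $\cD$ has degree $k$, it correlates with some polynomial phase $\e(R)$ of degree $k$ and high rank, and hence with $g\otimes\e(R)$ for every $g$ of nonzero mean. The factor $\e(R)$ is invisible to all patterns except those whose signs annihilate the polynomials of degree $k$. Averages are multiplicative under tensor products. So it suffices to find, for each such pattern of size at most $ck^2$, one bounded $g$ with mean $1$ and average $0$.

The reduction to averages, the use of random rounding, and the idea of tensoring with a small perturbation of an interior point all come from~\cite{HL}. There the interior point is supplied by an analogue of a theorem of Erd\H os, Lov\'asz and Spencer; we use a dimension argument instead.

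\subsection{Making an average vanish}
The average may be a sum of squares, so we cannot hope for a change of sign. We show that the pattern lies on a curve of degree much smaller than $k$. Statements of this kind are familiar from the study of Hilbert functions of points~\cite{BGM}. On one component of the curve, the problem becomes one about two algebraic-geometric codes $\cB\subseteq\cC$: we must choose Fourier coefficients so that their products along the words of each coset of $\cB$ sum to zero.

We begin with the constant function and repeatedly add frequencies to cancel the current errors, at the price of smaller errors. This scheme is in the spirit of Nash's iteration~\cite{Nash}. Two facts make it work. First, the unintended words created by generic new frequencies come from automorphisms of the curve, and so can be cancelled in pairs. Second, the main correcting words can be routed through the zero frequency, whose coefficient is $1$. This makes the new coefficients decay superlinearly, and their sum converges.

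\section{Systems of linear forms}\label{sec:forms}

It is convenient to describe a homogeneous system of linear forms by a set of points.

\begin{definition}[Patterns]
A \emph{pattern} is a nonempty set $L\subseteq\F_p^r$ together with signs $\alpha:L\to\{\pm1\}$. For $f:\F_p^n\to\C$, put $f^{[1]}=f$, $f^{[-1]}=\overline f$, and
\[
t_{L,\alpha}(f)=\E_A\prod_{x\in L}f^{[\alpha(x)]}(Ax),
\]
where $A:\F_p^r\to\F_p^n$ is a uniformly random affine map. The pattern \emph{annihilates degree $k$} if $\sum_{x\in L}\alpha(x)P(x)=0$ for all $P\in\Poly_k$.
\end{definition}

Clearly $t_{L,\alpha}(f\otimes g)=t_{L,\alpha}(f)\,t_{L,\alpha}(g)$. Suppose that the pattern annihilates degree $k$. Then $t_{L,\alpha}(f\ep(P))=t_{L,\alpha}(f)$ for $P\in\Poly_k$. Moreover $\alpha$ is a nonzero word of the dual Reed--Muller code. If $k+1=a(p-1)+b$ with $0\le b<p-1$, the formula for the minimum distance~\cite{DGM} gives
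\begin{equation}\label{eq:RM}
|L|\ge(b+1)p^a\ge\max\bigl\{k+2,\ p^{(k+1)/(p-1)}\bigr\}.
\end{equation}

We use the Cauchy--Schwarz complexity bound in the following form.

\begin{lemma}[\cite{GT}]\label{lem:CS}
Suppose that $L\setminus\{x_0\}$ is covered by $s\ge1$ affine hyperplanes that avoid $x_0\in L$. If $|f_x|\le1$ for $x\ne x_0$, then $|\E_A\prod_{x\in L}f_x(Ax)|\le\|f_{x_0}\|_{U^s}$.
\end{lemma}

Our main technical result is the following.

\begin{theorem}[Vanishing theorem]\label{thm:zero}
There is an absolute constant $c>0$ such that the following holds for every prime $p$. If $(L,\alpha)$ annihilates degree $k$ and $|L|\le ck^2$, then there are uniformly bounded functions $g_n:\F_p^n\to\C$ with $\E g_n\to1$ and $t_{L,\alpha}(g_n)\to0$.
\end{theorem}

\section{Higher-order Fourier analysis}\label{sec:hofa}

A \emph{non-classical polynomial} of degree at most $k$ is a map $R:\F_p^n\to\R/\Z$ all of whose additive derivatives of order $k+1$ vanish. It takes values in a coset of $p^{-k}\Z/\Z$, and $\deg(pR)\le\max\{k-p+1,0\}$; see~\cite[Lemma 1.7]{TZ}.

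\begin{theorem}[Tao and Ziegler~\cite{TZ}]\label{thm:TZ}
Fix $p$, $k$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $|f|\le1$ and $\|f\|_{U^{k+1}}\ge\varepsilon$, then $|\langle f,\e(R)\rangle|=\Omega_{p,k,\varepsilon}(1)$ for some non-classical $R$ of degree at most $k$.
\item[(ii)] If $k\ge1$, $\deg R\le k$ and $\|\e(R)\|_{U^k}\ge\varepsilon$, then $R$ is a function of $O_{p,k,\varepsilon}(1)$ non-classical polynomials of degree less than $k$.
\end{enumerate}
\end{theorem}

Call $g$ \emph{$(k,K)$-structured} if it is a sum of at most $K$ terms $a\,\e(R)$ with $|a|\le1$ and $\deg R\le k$. In that case
\begin{equation}\label{eq:dual}
|\langle f,g\rangle|\le K\|f\|_{U^{k+1}}\qquad\text{for all }f.
\end{equation}
A \emph{factor} of degree $k$ is the partition $\mathcal F$ generated by a list of non-classical polynomials of degree at most $k$. If the list has bounded length and $|f|\le1$, Fourier expansion shows that $\E(f|\mathcal F)$ is $(k,O(1))$-structured, with $\mathcal F$-measurable terms. By (i) and the usual energy increment, for every $\eta>0$ there is such a factor, of length $O_{p,k,\eta}(1)$, with $\|f-\E(f|\mathcal F)\|_{U^{k+1}}\le\eta$.

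\begin{lemma}\label{lem:phase}
Let $k\ge1$ and $\deg R\le k$. If $(L,\alpha)$ does not annihilate degree $k$, then $|t_{L,\alpha}(\e(R))|\le\|\e(R)\|_{U^k}$.
\end{lemma}

\begin{proof}
Write $Ax=\sum_{i=0}^rx_iA_i$, where $x_0=1$. The function $R'(A)=\sum_x\alpha(x)R(Ax)$ has degree at most $k$. Its $k$-th derivative is the $\F_p$-multilinear form
\[
d^kR'(A^{(1)},\dots,A^{(k)})=\sum_x\alpha(x)\,d^kR(A^{(1)}x,\dots,A^{(k)}x),
\]
and $|t_{L,\alpha}(\e(R))|^{2^k}\le\|\e(R')\|_{U^k}^{2^k}=\E\,\e(d^kR')$. For any one argument, this last bias is the probability that the form vanishes identically in that argument. Hence it does not decrease when arguments are restricted to subspaces, and it is unchanged by multiplying the form by a nonzero scalar. Choose $i_1,\dots,i_k\in\{0,\dots,r\}$ with $\sum_x\alpha(x)x_{i_1}\cdots x_{i_k}\ne0$, and restrict each $A^{(j)}$ to its component $i_j$. The form becomes a nonzero multiple of $d^kR$, whose bias is $\|\e(R)\|_{U^k}^{2^k}$.
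\end{proof}

\section{Characterization of correlation testable properties}\label{sec:char}

Fix a proper dual $\cD$ that is correlation testable with $q\ge1$ queries. Let $\Phi(f)$ be the vector of all averages $t_{L,\alpha}(f)$ with $L\subseteq\F_p^q$ and $|L|\le q$. Define
\[
\|f\|_\cD=\lim_{n\to\infty}\|\text{the lift of $f$ to }\F_p^n\|_{u(D_n)} .
\]
By {\bf A1} the quantity under the limit is nondecreasing. So $\|\cdot\|_\cD$ is a seminorm, invariant under lifts and, by {\bf A2}, under invertible affine maps. Averaging over translations of the first variable gives
\begin{equation}\label{eq:mean}
\|g\otimes f\|_\cD\ge|\E g|\cdot\|f\|_\cD .
\end{equation}
In this section a \emph{sequence} is a uniformly bounded sequence of functions $f_i:\F_p^{n_i}\to\C$. It is \emph{null} if $\|f_i\|_\cD\to0$.

\subsection{Null sequences}

\begin{lemma}\label{lem:local}
Let $(f_i)$ and $(f_i')$ be sequences with $\Phi(f_i)-\Phi(f_i')\to0$. Suppose that $f_i'$ is defined on $\F_p^{n_i}$, where $n_i\to\infty$, and that $\|f_i'\|_{u(D_{n_i})}\to0$. Then $(f_i)$ is null.
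\end{lemma}

\begin{proof}
By homogeneity, assume that all functions are bounded by $1/2$. Given such an $f$ on $\F_p^n$, choose the values of a random function $\mathrm F$ independently, with
\[
\Pr[\mathrm F(x)=a]=\tfrac1p\bigl(1+f(x)\ep(-a)+\overline{f(x)}\ep(a)\bigr).
\]
Then $\tilde f=\E\,\ep(\mathrm F)$ equals $f$ for odd $p$, and $2\,\mathrm{Re}f$ for $p=2$. By Hoeffding's inequality and {\bf A3}, we have $\|\ep(\mathrm F)\|_{u(D_n)}=\|\tilde f\|_{u(D_n)}+o(1)$ with probability $1-o(1)$, uniformly in $f$.

Run a test on $\mathrm F\circ A$, where $A$ is a random invertible affine map. For fixed coins, we may assume that the test is a decision tree with $p^q$ leaves, each reached after $q$ distinct queries. The probability of a leaf is the average over $A$ of a product of $q$ of the displayed expressions. On the affine span of the queries, $A$ is within $o(1)$ in total variation of a uniform affine map. Expanding the products, the acceptance probability is within $o(1)$ of an affine function of $\Phi(f)$ whose coefficients have total absolute value at most $3^q$.

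Suppose that $\|f_i\|_\cD>2\varepsilon$ along a subsequence, on which we may assume that $\Phi(f_i)$ converges. Take $\theta$ from Definition~\ref{def:test}. Fix a large $j$, let $i$ be much larger, and let $f$ be the lift of $f_j$ to $\F_p^{n_i}$. Then $\|f\|_{u(D_{n_i})}>2\varepsilon$ and $\|\Phi(f)-\Phi(f_i')\|_\infty\le3^{-q}\theta/2$. Multiplying $f$ and $f_i'$ by the same unimodular constant preserves this, and lets us assume $\|\tilde f\|_{u(D_{n_i})}>2\varepsilon$. Since $\|\tilde f_i'\|_{u(D_{n_i})}\to0$, the two acceptance probabilities differ by at least $\theta-o(1)$. They also differ by at most $\theta/2+o(1)$, a contradiction.
\end{proof}

There are two consequences. A sequence $(f_n:\F_p^n\to\C)$ is null if and only if $\|f_n\|_{u(D_n)}\to0$. Also, after lifting, if $(f_i')$ is any null sequence and $\Phi(f_i)-\Phi(f_i')\to0$, then $(f_i)$ is null. In particular $\Phi(f_i)\to0$ implies that $(f_i)$ is null.

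\begin{lemma}\label{lem:ideal}
If $(f_i)$ is null and $\E f_i\to0$, then $(f_i\otimes g_i)$ is null for every sequence $(g_i)$.
\end{lemma}

\begin{proof}
We may assume $\E f_i=0$. For $y_0\in\F_p^N$ and a uniformly random linear map $B$,
\[
\E_Bf_i\bigl(x+B(y-y_0)\bigr)=f_i(x)1_{y=y_0}.
\]
Each function averaged on the left is an affine image of a lift of $f_i$. Therefore
\begin{equation}\label{eq:finite}
\|f_i\otimes h\|_\cD\le p^N\|h\|_\infty\|f_i\|_\cD\qquad\text{for all }h:\F_p^N\to\C .
\end{equation}

View $\Phi$ as a real polynomial map on the functions $\F_p^N\to\C$. The real Zariski closures of its images are irreducible and increase with $N$. So they all equal one variety $V$ from some $N$ on; fix this $N$. At a generic $h_0$, the point $\Phi(h_0)$ is nonsingular in $V$ and the differential of $\Phi$ has rank $\dim V$. By the implicit function theorem, $\Phi$ maps $\{h:\|h-h_0\|_\infty\le1\}$ onto a neighbourhood of $\Phi(h_0)$ in $V$.

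Put $g_i'(y,z)=h_0(y)+\tau g_i(z)$. For a small fixed $\tau>0$, all the points $\Phi(g_i')\in V$ lie in this neighbourhood. So $\Phi(g_i')=\Phi(h_i)$ for uniformly bounded $h_i$ on $\F_p^N$. Then $\Phi(f_i\otimes g_i')=\Phi(f_i\otimes h_i)$, and $(f_i\otimes g_i')$ is null by~\eqref{eq:finite} and Lemma~\ref{lem:local}. Subtracting the null sequence $(f_i\otimes h_0\otimes1)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $k$ be the least nonnegative integer such that every sequence with $\|f_i\|_{U^{k+1}}\to0$ is null. It exists, since $\|f_i\|_{U^q}\to0$ implies $\Phi(f_i)\to0$ by Lemma~\ref{lem:CS}. If $\mathrm g\in\cD$ is nonconstant, then $\ep(\mathrm g)-\E\,\ep(\mathrm g)$ has mean zero and positive seminorm, so $k\ge1$. The first implication of the theorem holds by the choice of $k$.

\begin{claim}\label{claim:R}
There are non-classical polynomials $R_i$ of degree at most $k$ with $\|\e(R_i)\|_{U^k}\to0$ and $\inf_i\|\e(R_i)\|_\cD>0$.
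\end{claim}

\begin{proof}
By minimality there are $\varepsilon>0$ and functions $|f_i|\le1$ with $\|f_i\|_{U^k}\to0$ and $\|f_i\|_\cD\ge2\varepsilon$. By the definition of $k$, there is $\eta>0$ such that $|h|\le2$ and $\|h\|_{U^{k+1}}\le\eta$ imply $\|h\|_\cD\le\varepsilon$. Hence there are factors $\mathcal F_i$ of degree $k$ for which
\[
g_i=\E(f_i|\mathcal F_i)=\sum_{j\le K}a_{ij}\e(R_{ij})
\]
satisfies $\|g_i\|_\cD\ge\varepsilon$, with $K$ independent of $i$. Pass to a subsequence on which each $\|\e(R_{ij})\|_{U^k}$ converges. Write $g_i=g_i'+g_i''$, where $g_i'$ collects the indices $j$ with limit zero. By Theorem~\ref{thm:TZ}(ii), $g_i''$ is $(k-1,O(1))$-structured for large $i$. It is also $\mathcal F_i$-measurable. So by~\eqref{eq:dual},
\[
\|g_i''\|_2^2=\langle f_i-g_i',g_i''\rangle=O\bigl(\|f_i-g_i'\|_{U^k}\bigr)\to0 .
\]
Thus $(g_i')$ is not null, and one of its terms gives the claim along a subsequence.
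\end{proof}

\paragraph{The second implication.}
Suppose that $(f_i)$ is null and $\E f_i\to0$, but that $f_i'=f_i\ep(-P_i)$ has $|\E f_i'|\ge\varepsilon$ for some $P_i\in\Poly_k$. A pattern that annihilates degree $k$ has the same average on $f_i\otimes\e(R_i)$ and on $f_i'\otimes\e(R_i)$. For any other pattern, both averages tend to zero by Lemma~\ref{lem:phase}. The first of these sequences is null by Lemma~\ref{lem:ideal}, and hence so is the second. This contradicts~\eqref{eq:mean}. When $p\ge k$, the equivalence of the three conditions now follows from~\eqref{eq:classical}.

\paragraph{The bounds on $k$.}
Since $(\e(R_i))$ is not null, $\Phi(\e(R_i))$ does not tend to zero. By Lemma~\ref{lem:phase}, some pattern with at most $q$ points annihilates degree $k$. Now~\eqref{eq:RM} gives $k\le q-2$ and $k+1\le(p-1)\log_pq$.

Suppose that $q\le ck^2$. Apply Theorem~\ref{thm:zero} to each of the finitely many patterns in $\Phi$ that annihilate degree $k$, and let $g_i$ be the tensor product of the resulting functions. Then $\E g_i\to1$ and $\Phi(g_i\otimes\e(R_i))\to0$. So $(g_i\otimes\e(R_i))$ is null, again contradicting~\eqref{eq:mean}. Therefore $k\le\sqrt{q/c}$. \qed

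\section{Small patterns have vanishing averages}\label{sec:zero}

We now prove Theorem~\ref{thm:zero}. Let $(L,\alpha)$ annihilate degree $k$, with $L\subseteq\F_p^r$, $r\ge2$, and $N=|L|\le ck^2$. The constant $c$ is taken small enough for the numerical inequalities below. By~\eqref{eq:RM}, $k\ge1/c$. Let $\K$ be the algebraic closure of $\F_p$, and let $C_j\subseteq\K^L$ consist of the restrictions of the polynomials of degree at most $j$.

For a divisor $\Theta$ on a smooth projective curve $Y$ of genus $\gamma$, write $\cL(\Theta)=\{f:\dv f+\Theta\ge0\}$. We identify finite sets with reduced divisors, and write $g\Theta$ for the image of $\Theta$ under an automorphism $g$. Besides Riemann--Roch, we use the following facts, all valid in every characteristic.
\begin{enumerate}
\item[(F1)] If a finite set $S$ avoids the support of $\Theta$, then the dual of the code $\cL(\Theta)|_S$ consists of the residue vectors of the differentials with divisor at least $\Theta-S$ \cite[Chapter 2]{Sti}.
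\item[(F2)] If $\deg\Theta\ge3\gamma+3$, then $\cL(\Theta)$ has no base points and embeds $Y$ as an intersection of quadrics~\cite{Mum}.
\item[(F3)] A nontrivial automorphism of $Y$ has at most $2\gamma+2$ fixed points \cite[Chapter 11]{HKT}.
\end{enumerate}

\subsection{Finding a curve}

\begin{lemma}\label{lem:curve}
There are integers $1\le\ell\le\Delta\le8ck$, a smooth projective curve $Y$ over $\K$ of genus $\gamma\le\ell^2$, effective divisors $H$ and $Z$ of degrees $\ell$ and $\ell\Delta$, and a nonempty set $S\subseteq L$, identified with a set of points of $Y$ outside $H$ and $Z$, such that for every $d\ge0$:
\begin{enumerate}
\item[(a)] $C_d|_S\subseteq\cL(dH)|_S$;
\item[(b)] every vector of $\cL(dH-Z)|_S$, extended by zero to $L$, lies in $C_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $C_k$ contains no vector of weight one, because $\alpha$ annihilates it. Put $\delta_j=\dim C_j/C_{j-1}$. Since $\sum_j\delta_j\le N$, some $j_0\in[k/4,k/2]$ has $\delta_{j_0}\le5ck\le j_0$. We use the theorem of Eakin and Sathaye~\cite{ES,Cav}: if the degree $j$ part of a standard graded algebra over an infinite field has dimension at most $j$, then it is contained in the ideal of a generic linear form. Applied to $\bigoplus_jC_j/C_{j-1}$, it gives a linear form $x$, injective on $L$, with $C_{j+1}=C_j+xC_j$ for all $j\ge j_0$. So $\delta_j$ is nonincreasing from $j_0$ on. It drops at most $5ck$ times, so $\delta_{j+1}=\delta_{j+2}=\delta_{j+3}$ for some $j\in[j_0,k-3]$.

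For $i\in\{j,j+1,j+2\}$, let $M_i$ be the cokernel of
\[
\xi-x:\ \K[\xi]\otimes C_i\longrightarrow\K[\xi]\otimes C_{i+1}.
\]
This map is injective at every value of $\xi$, since a vector in its kernel would have weight at most one. So $M_i$ is a free $\K[\xi]$-module of rank $\delta_{i+1}$. The inclusions induce surjections $M_j\to M_{j+1}\to M_{j+2}$, which are isomorphisms because the ranks agree. Multiplication by a coordinate $y_a$ also induces maps $M_j\to M_{j+1}\to M_{j+2}$, compatible with the inclusions. Through these isomorphisms, the coordinates become commuting endomorphisms of $M_j$, and $x$ acts as $\xi$. For $\deg P\le j+1$, the element $P\cdot1$ is the class of $P|_L$. Hence $M_j\cong\K[y_1,\dots,y_r]/\mathfrak a$, where $\mathfrak a$ contains every polynomial of degree at most $j+1$ that vanishes on $L$.

Let $X$ be the zero set of $\mathfrak a$. Evaluation at $s\in L$, with $\xi=x(s)$, is well defined on the $M_i$ and sends $P\cdot1$ to $P(s)$. So $L\subseteq X$. Since $M_j$ is finite and free over $\K[x]$, every component of $X$ is a curve. Take a generic linear projection $\varpi$ to the plane. It is injective on $L$, its centre misses the projective closure of $X$, and it maps $X$ birationally onto a reduced curve $Q=0$, of degree $\Delta$ say. Every plane polynomial of degree at most $j$ vanishing on $\varpi(L)$ is a multiple of $Q$. Thus
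\[
N\ge\sum_{i=0}^j\min\{i+1,\Delta\}\ge\tfrac12\,j\min\{j,\Delta\},
\]
which gives $\Delta\le8N/k\le8ck$.

The plane curve has at most $\Delta^2\le64cN<N$ singular points, so some point of $\varpi(L)$ is smooth. Write $Q=Q_1Q'$, where $Q_1$ is the irreducible factor through that point, and let $\partial Q_1$ be a partial derivative that is nonzero there. Let $\ell=\deg Q_1$. Let $Y$ be the smooth model of the corresponding component of $X$, and let $H$ be the pullback of the hyperplane at infinity. Put
\[
\varphi=(Q'\,\partial Q_1)\circ\varpi,\qquad S=\{s\in L:\varphi(s)\ne0\},\qquad Z=\dv\varphi+\Delta H .
\]
The points of $S$ lie over smooth points of $Q_1=0$, so they are points of $Y$, and (a) is clear. The partial derivatives of a plane curve lie in its conductor, and every section of $\mathcal O(i)$ on a plane curve extends to the plane. So for $f\in\cL((d-\Delta)H)$, the product $f\,\partial Q_1$ is the restriction of a plane polynomial of degree at most $d-\Delta+\ell$. Multiplying by $Q'$ gives an element of $C_d$ that equals $\varphi f$ on $S$ and vanishes on $L\setminus S$. Since $\cL(dH-Z)=\varphi\,\cL((d-\Delta)H)$, this proves (b).
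\end{proof}

\subsection{Two codes on the curve}

Put $\kappa=\ell k$ and $m=|S|$. Note that $\ell$, $\gamma$ and $\ell\Delta$ are all at most $8c\kappa$. By Lemma~\ref{lem:curve}(b) and (F1), there is a differential $\omega$ with
\[
\dv\omega\ge kH-Z-S,\qquad \mathrm{Res}_s\,\omega=\alpha(s)\quad(s\in S).
\]
Comparing degrees gives $m\ge0.99\kappa$. Choose integers $d_1>d_2$ such that the divisors
\[
\Lambda_\nu=\dv\omega+S-d_\nu H\qquad(\nu=1,2)
\]
have degrees within $\ell$ of $\kappa/40$ and $\kappa/20$ respectively. They avoid $S$, and
\[
0.9\kappa\le\ell d_\nu\le m,\qquad k/50\le d_1-d_2\le k/30,\qquad\deg(\Lambda_\nu+Z)\le0.06\kappa .
\]
Since $\mathrm{Res}_s(f\omega)=\alpha(s)f(s)$, Lemma~\ref{lem:curve} and (F1) give
\begin{equation}\label{eq:codes}
\alpha\cdot\cL(\Lambda_\nu)|_S\subseteq C_{d_\nu}^\perp\ \text{ (extended by zero)},\qquad
C_{d_\nu}^\perp|_S\subseteq\alpha\cdot\cL(\Lambda_\nu+Z)|_S .
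\end{equation}
A nonzero element of $\cL(\Lambda_\nu+Z)$ has at most $0.06\kappa$ zeros in $S$. Moreover,
\begin{equation}\label{eq:one}
\text{if $f\in\cL(\Lambda_\nu+Z)$ equals $1$ on all but at most $0.06\kappa$ points of $S$, then $f=1$.}
\end{equation}
Indeed, otherwise the divisor of $(f-1)\omega$ would have degree at least $0.9\kappa-\ell\Delta-0.06\kappa>2\gamma-2$.

Define
\[
G=\{g\in\mathrm{Aut}(Y):g^*\omega=\pm\omega\},\qquad T=\bigcup_{g\in G}gS,\qquad O=T\setminus S .
\]
The set $T$ consists of simple poles of $\omega$. Hence $|O|\le\ell\Delta$, and $G$ is finite by (F3). On $T$, the divisor $g\Lambda_\nu$ has coefficient zero at the points of $gS$ and negative coefficient at those of $gO$. So the functions in $\cL(g\Lambda_\nu)$ are regular on $T$ and vanish on $gO$.

From now on we work over a finite field $\F$ over which $Y$, $\omega$, $H$, $Z$, the points of $T$ and the elements of $G$ are defined. Let $\Gamma=\Gamma_1\oplus\Gamma_2$, where each $\Gamma_\nu$ is an $\F$-vector space with a countably infinite set of coordinates. For a pair of divisors $\Theta=(\Theta_1,\Theta_2)$ and a subspace $W=W_1\oplus W_2$ with $W_\nu\subseteq\Gamma_\nu$, write
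\[
\cL(\Theta;W)=\bigl(\cL(\Theta_1)\otimes W_1\bigr)\oplus\bigl(\cL(\Theta_2)\otimes W_2\bigr).
\]
This is a space of rational maps from $Y$ to $W$. Operations on pairs are componentwise. Put
\[
\Lambda=(\Lambda_1,\Lambda_2),\qquad\cB=\cL(\Lambda;\Gamma),\qquad\cC=\cL(\Lambda+Z;\Gamma).
\]
The elements of $\cC$ are called \emph{words}. A word is determined by its values on $S$, and its projection to any set of coordinates is a word. For an absolutely summable $w:\Gamma\to\R$, define
\[
\pi(v)=\prod_{s\in S}w(v(s)),\qquad F_w=\sum_{v\in\cC}\pi(v)\,1_{v+\cB}\ \in\ \ell^1(\cC/\cB).
\]
We call $\pi(v)1_{v+\cB}$ the \emph{contribution} of $v$, and say that $v$ is \emph{supported} if $\pi(v)\ne0$.

\begin{proposition}\label{prop:w}
There is an absolutely summable $w:\Gamma\to\R$ with $w(0)=1$ and $F_w=0$.
\end{proposition}

\subsection{Generic maps are rigid}

Let $g\in G$, and let $E\subseteq T$ have at most $3\ell\Delta$ points. A \emph{generic map of type $(g,E)$} is an element $b\in\cL(g\Lambda-E;\Gamma)$ whose nonzero coordinates in $\Gamma_\nu$ form a basis of $\cL(g\Lambda_\nu-E)$, for $\nu=1,2$. These finitely many coordinates are the \emph{block} of $b$. By (F2), the zero set of $b$ in $T$ is $gO\cup E$. On the rest of $T$, both components of $b$ are nonzero and injective. Also $b\circ g\in\cB$, and since there are no base points,
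\begin{equation}\label{eq:inC}
b\circ h\in\cC\quad\Longleftrightarrow\quad g\Lambda-E\le h(\Lambda+Z)\qquad(h\in G).
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $b$ be a generic map, and let $v$ be a word with $v(S)\subseteq b(T)\cup\{0\}$. Then either $v$ is constant on $S$, or $v=b\circ h$ for some $h\in G$.
\end{lemma}

\begin{proof}
Composing $b$ with an element of $G$, assume that it has type $(\mathrm{id},E)$. Suppose $v\ne0$. Let $S'=\{s\in S:v(s)\ne0\}$, so that $|S\setminus S'|\le0.06\kappa$, and write $v=b\circ\psi$ on $S'$, with $\psi:S'\to S\setminus E$. If $\psi$ is constant, then $v$ is constant by~\eqref{eq:one}. So assume that it is not.

Take a quadratic form that vanishes on the component $b_\nu$. Evaluated at $v_\nu$, it gives an element of $\cL(2\Lambda_\nu+2Z)$ that vanishes on $S'$, and is therefore zero. By (F2) there are a morphism $h_\nu:Y\to Y$ and a rational function $\mu_\nu$ with
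\[
v_\nu=\mu_\nu\cdot(b_\nu\circ h_\nu),\qquad h_\nu=\psi\ \text{ and }\ \mu_\nu=1\ \text{ on }S'.
\]
The degree of $h_\nu$ is at most $\deg(\Lambda_\nu+Z)/\deg(\Lambda_\nu-E)<2$. So $h_\nu$ is an automorphism, and $h_1=h_2=:h$ by (F3). Since $\cL(\Lambda_\nu-E)$ has no base points,
\begin{equation}\label{eq:mu}
\dv\mu_\nu=h^{-1}(\Lambda_\nu-E)-\Lambda_\nu-Z+Z_\nu ,
\end{equation}
where $Z_\nu$ is effective of degree $|E|+\ell\Delta\le4\ell\Delta$.

We first show that $h$ nearly preserves $H$; this is the reason for using two degrees. We have
\[
\dv(\mu_2/\mu_1)=(d_1-d_2)(h^{-1}H-H)+Z_2-Z_1 .
\]
The function $\mu_2/\mu_1$ has degree less than $|S'|$ and equals $1$ on $S'$, so it is identically $1$. Hence the positive part of $h^{-1}H-H$ has degree at most $4\ell\Delta/(d_1-d_2)\le\ell/100$.

Next let $\chi=\mu_1\,\omega/h^*\omega$. By~\eqref{eq:mu},
\[
\dv\chi=h^{-1}S-S-d_1(h^{-1}H-H)-h^{-1}E-Z+Z_1 .
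\]
Since $S'\subseteq h^{-1}S$, the degree of $\chi$ is at most $0.06\kappa+0.01m+4\ell\Delta<|S'|/2$. On $S'$ we have $\chi(s)=\alpha(s)/\alpha(hs)=\pm1$. So $\chi$ is a constant sign, and $h^*\omega-\chi\omega$ is regular on $S'$. If this differential were nonzero, its divisor would be at least
\[
k\min\{H,h^{-1}H\}-Z-h^{-1}Z-(S\setminus S')-(h^{-1}S\setminus S'),
\]
which has degree at least $0.99\kappa-2\ell\Delta-0.12\kappa>2\gamma-2$. Thus $h^*\omega=\chi\omega$. It follows that $h\in G$ and $\mu_1=\mu_2=1$.
\end{proof}

\subsection{Cancelling errors}

In this subsection, implied constants may depend on all the objects fixed so far, but not on $w$. Let $w$ be finitely supported, with $w(0)=1$. To \emph{extend} $w$ means to give nonzero weights to further points, leaving the existing weights unchanged. A block is \emph{fresh} if every point of the current support vanishes on it. For a rational map $y$ from $Y$ to $\Gamma$, put
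\[
[y]=\sum_{g\in G:\ y\circ g\in\cC}\pi(y\circ g)\,1_{y\circ g+\cB}.
\]
The words in the $G$-orbit of $y$ have total contribution $[y]/|\mathrm{Stab}(y)|$.

Let $a=|O|$. A \emph{cell} is a coset of a subspace $W_1\oplus W_2$ on which $w$ is a nonzero constant, where $\dim W_\nu\le a+1$, and $W_\nu=0$ unless $\Lambda_\nu+Z\ge0$. A word $v$ \emph{lies in} the cell if $v(S)$ is contained in it. In that case, if $\Lambda_\nu+Z$ is not effective, then $v_\nu$ is constant on $S$, and so $v_\nu=0$ by~\eqref{eq:one}. If $\Lambda_\nu+Z$ is effective, then any affine equation satisfied by $v_\nu$ on $S$ holds identically. So $v(t)$ belongs to the cell at every $t\in T$ where $v$ is regular, and all words in the orbit of $v$ lie in the same cell.

\begin{lemma}\label{lem:round}
There are $\delta>0$ and a positive integer $M_0$ with the following property. Let $v$ lie in a cell of weight $\sigma$, where $|\sigma|\le1$, and let $M$ be a positive multiple of $M_0$. Then $w$ can be extended to $O_M(1)$ disjoint new cells, each with weight at most $|\sigma|^{1+\delta}/M$ in absolute value, so that $F_w$ changes by
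\[
-[v]/|\mathrm{Stab}(v)|+(\text{the contributions of the words lying in the new cells}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the main cells.}
Choose distinct points $u_0,\dots,u_a,u_0',\dots,u_a'$ of $S$, and let $E=\{u_0,\dots,u_a\}$. Since $|gO|=a$, we can partition $G$ into classes $G_0,\dots,G_a$ so that $u_j,u_j'\notin gO$ for all $g\in G_j$. For each $g\in G$ take a generic map $b_g$ of type $(g,E)$, using disjoint fresh blocks. These are the \emph{main blocks}. For $I\subseteq G$ and $t\in T$, write
\[
b_I=\sum_{g\in I}b_g,\qquad I(t)=\{g\in I:b_g(t)\ne0\}.
\]
When $I(t)\ne\emptyset$, the vector $b_I(t)$ and the pair $(t,I(t))$ determine each other.

Let $T'\supseteq S$ be the set of points of $T$ where $v$ is regular, and let $W_\nu$ be the span of $v_\nu(u_0),\dots,v_\nu(u_a)$. Put $W=W_1\oplus W_2$, $\delta=1/(|T||G|)$ and $n_g=|T'\setminus(gO\cup E)|$. Whenever $t\in T'$ and $J=I(t)\ne\emptyset$, add the cell $v(t)+b_I(t)+W$ with weight $|\sigma|^{1+\rho(t,J)}/M$, where
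\[
\rho(t,J)=\delta|J|+
\begin{cases}
1-\delta\sum_{g\in J\cap G_j}n_g&\text{if $t=u_j'$ and $J\cap G_j\ne\emptyset$,}\\
0&\text{otherwise.}
\end{cases}
\]
Then $\rho(t,J)\ge\delta$ for $J\ne\emptyset$. Since $I(u_j')\cap G_j=I\cap G_j$, we also have
\begin{equation}\label{eq:rho}
\sum_{t\in T'}\rho(t,I(t))=\#\{j:I\cap G_j\ne\emptyset\}.
\end{equation}

\emph{Step 2: an identity.}
For $g\in G_j$ let $V_g=\cL(g\Lambda-E+u_j;W)$. Its elements vanish on $gO$ and on $E\setminus\{u_j\}$, and can take any value of $W$ at $u_j$. Define the finite nonempty affine spaces
\[
\cA_I=\Bigl\{\beta\in\sum_{g\in I}V_g:\ \beta(u_j)=-v(u_j)\text{ whenever }I\cap G_j\ne\emptyset\Bigr\},
\]
and put $y_{I,\beta}=v+\beta+b_I$ for $\beta\in\cA_I$. Let $t\in T'$. The value $y_{I,\beta}(t)$ lies in a main cell if $I(t)\ne\emptyset$. It is $0$ if $t=u_j$ and $I\cap G_j\ne\emptyset$. In all other cases it is $v(t)$. Write $\Pi(y)=\prod_{t\in T'}w(y(t))$. By~\eqref{eq:rho} and $w(0)=1$,
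\begin{equation}\label{eq:Pi}
\Pi(y_{I,\beta})=\pm M^{-m_I}\,\Pi(v),\qquad m_I=\#\{t\in T':I(t)\ne\emptyset\}.
\end{equation}
We claim that
\begin{equation}\label{eq:identity}
\sum_{I\subseteq G}\frac{(-1)^{|I|}}{|\cA_I|}\sum_{\beta\in\cA_I}\frac{[y_{I,\beta}]}{\Pi(y_{I,\beta})}=0 .
\end{equation}

Fix $g\in G_j$. For $y=y_{I,\beta}$, the term indexed by $g$ in $[y]/\Pi(y)$ is zero unless $y\circ g\in\cC$. In that case $gS\subseteq T'$, and the term equals
\[
1_{y\circ g+\cB}\Big/\prod_{t\in T'\cap gO}w(y(t)).
\]
So it depends only on $y$ modulo $\cL(g\Lambda;\Gamma)$, a space that contains $b_g$ and $V_g$. We show that the terms for $I$ and $I\cup\{g\}$ cancel, for every $I\not\ni g$. If $b_i\circ g\notin\cC$ for some $i\in I$, they all vanish. Otherwise it suffices to show that $\cA_I$ and $\cA_{I\cup\{g\}}$ have the same image modulo $V_g$, because the uniform distribution on an affine space projects to the uniform distribution on its image.

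An element of $\cA_I$ can be moved into $\cA_{I\cup\{g\}}$ by using $V_g$ to correct its value at $u_j$. Conversely, an element of $\cA_{I\cup\{g\}}$ is congruent modulo $V_g$ to some $\beta\in\sum_{i\in I}V_i$ that has the required values at all $u_{j'}$ with $j'\ne j$. If $I\cap G_j=\emptyset$, then $\beta\in\cA_I$. If $i\in I\cap G_j$, then $i\Lambda-E\le g(\Lambda+Z)$ by~\eqref{eq:inC}. Thus $\min\{i\Lambda_\nu,g\Lambda_\nu\}-E+u_j$ has degree at least $\kappa/50$, and has coefficient zero at $u_j$. So $V_i\cap V_g$ attains every value of $W$ at $u_j$, and we can use it to move $\beta$ into $\cA_I$. This proves~\eqref{eq:identity}.

The numbers $|\mathrm{Stab}(v)|\cdot|\cA_I|$ are bounded independently of $w$ and $v$. Let $M_0$ be a common multiple of all their possible values. The term $I=\emptyset$ of~\eqref{eq:identity} is $[v]/\Pi(v)$, and $m_I\ge1$ for $I\ne\emptyset$. So~\eqref{eq:Pi} and~\eqref{eq:identity} give
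\begin{equation}\label{eq:integer}
-\frac{[v]}{|\mathrm{Stab}(v)|}=\sum_{I\ne\emptyset}\sum_{\beta\in\cA_I}z_{I,\beta}\,[y_{I,\beta}],\qquad z_{I,\beta}\in\Z,\quad z_{I,\beta}=O_M(1).
\end{equation}

\emph{Step 3: adding integer multiples.}
For the rest of this proof we maintain the following invariant: every point of the support projects into $b_g(T)\cup\{0\}$ on the block of $b_g$, for each $g$. Call a supported word \emph{marked} if its projection to some main block is nonconstant on $S$. By Lemma~\ref{lem:rigid}, that projection has the form $b_g\circ h$. By (F3), a marked word therefore has trivial stabilizer.

\begin{claim}\label{claim:delete}
Let $y$ be a marked word. We can extend $w$ to $O(1)$ one-point cells, keeping the invariant and the bound $|\sigma|^{1+\delta}/M$ on new weights, so that $F_w$ changes by $-[y]$ plus the contributions of the words lying in these cells. Afterwards $-[y]$ is a sum of $O(1)$ terms $[y']$ with $y'$ marked.
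\end{claim}

\begin{proof}
Let $b\circ h_0$ be a nonconstant projection of $y$ to a main block, and let $E'$ be its zero set in $T$. Then $|E'|\le2a+1\le3\ell\Delta$. For $g\in G$ take generic maps $b_g'$ of type $(g,E')$ in disjoint fresh blocks, and fix a point $t_g\in gS\setminus E'$. Put $y_I=y+\sum_{g\in I}b_g'$. Whenever $t\in T$, $y(t)$ is defined and in the support, and $J=\{g\in I:b_g'(t)\ne0\}$ is nonempty, set
\[
w(y_I(t))=(-1)^{\#\{g\in J:\ t_g=t\}}\,w(y(t)).
\]
The fresh coordinates of this point determine $(t,J)$, which in turn determines the point. Since $t\notin E'$, the point $y(t)$ was added during the present proof. So the bound on the weights holds, and the invariant is clear.

Let $y'$ be a supported word that takes one of these new values. By Lemma~\ref{lem:rigid}, each of its projections to the fresh blocks is either constant on $S$ or of the form $b_g'\circ h_g$. Let $I\ne\emptyset$ index the nonzero projections. Each is nonzero on at least $0.99m$ points of $S$, and wherever two are nonzero they indicate the same point $t$. So either they are all constant, in which case $y'$ lies in a new cell, or by (F3) all the $h_g$ equal a single $h\in G$.

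In the second case $y'$ agrees with $y_I\circ h$ on at least $0.99m$ points of $S$, and they are equal in the fresh coordinates. We check that they are equal in the others too. By the invariant, Lemma~\ref{lem:rigid} and (F3), the projection of $y'$ to the block of $b$ is $b\circ h_0\circ h$. So both $b\circ h_0$ and $b\circ h_0\circ h$ are words. By~\eqref{eq:inC}, the divisors $\Lambda_\nu+Z$ and $h^{-1}(\Lambda_\nu+Z)$ then dominate a common divisor of degree $\deg\Lambda_\nu-|E|$. Hence their maximum has degree at most $0.07\kappa$. The remaining coordinates of $y'-y_I\circ h$ belong to the Riemann--Roch space of this maximum. They vanish on more than $0.9m$ points of $S\cap h^{-1}S$, which lie outside its support. So $y'=y_I\circ h$.

Distinct pairs $(I,h)$ with $I\ne\emptyset$ give distinct maps $y_I\circ h$. Thus the new words that do not lie in a new cell contribute $\sum_{I\ne\emptyset}[y_I]$. Now fix $h$ and $I\not\ni h$. The maps $y_I\circ h$ and $y_{I\cup\{h\}}\circ h$ differ by $b_h'\circ h\in\cB$. So either neither is a word, or they are words in the same coset. In the latter case their values of $\pi$ are opposite, because $t_h\in hS$. Therefore $\sum_{I\ne\emptyset}[y_I]=-[y]$. Finally, each nonzero $[y_I]$ equals $[y']$ for a marked word $y'$ in its orbit.
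\end{proof}

Applying the claim to $y$, and then twice to each of the resulting words $y'$, adds $-[y]+2[y]=[y]$. So we can add any integer multiple of $[y]$, at the cost of words lying in new cells.

\emph{Step 4: conclusion.}
Consider the supported words created in Step 1. If such a word is not marked, all its values on $S$ agree on the main blocks, and so it lies in a main cell. A marked one takes values in the main cells on at least $0.99m$ points of $S$, and is determined by those values. So there are $O(1)$ marked words. Remove the contribution of each of their orbits by Claim~\ref{claim:delete}. Each nonzero $[y_{I,\beta}]$ with $I\ne\emptyset$ equals $[y]$ for a marked word $y$. Hence Step 3 lets us add the right-hand side of~\eqref{eq:integer}, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
Start with $w=1_{\{0\}}$, for which only the zero word is supported. Apply Lemma~\ref{lem:round} to this word, with a large value $M=M_1$. The new cells form the first generation, and $F_w$ is now the total contribution of the words lying in them. Given a generation, apply the lemma with $M=M_0$ once to each orbit of words lying in each of its cells. The cells so created form the next generation, and again $F_w$ is the total contribution of the words lying in them.

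Cells have bounded size, so each contains $O(1)$ words. Thus a cell of weight $\sigma$ produces at most $K$ new points, of weight at most $|\sigma|^{1+\delta}$ in absolute value, where $K$ does not depend on $M_1$. Choose $M_1$ with $KM_1^{-\delta}\le1/2$. From the first generation on, the total absolute weight then at least halves at each step. So $w$ converges in $\ell^1$. At each stage $\|F_w\|_1$ is at most the $m$-th power of the total absolute weight of the latest generation. Since $w\mapsto F_w$ is continuous in $\ell^1$, the limit satisfies $F_w=0$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Take $w$ from Proposition~\ref{prop:w}. To the vectors of an $\F_p$-basis of $\Gamma_\nu$, assign independent uniformly random polynomials of degree at most $d_\nu$ on $\F_p^n$. Extend this to an $\F_p$-linear map $\xi\mapsto P_\xi$ on $\Gamma$, and put
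\[
g_n=\sum_{\xi\in\Gamma}w(\xi)\,\ep(P_\xi),\qquad\text{so that }|g_n|\le\|w\|_1 .
\]
If $A:\F_p^r\to\F_p^n$ is an injective affine map, a uniform polynomial restricts along $A$ to a uniform polynomial. Since $w$ is real, averaging over the polynomials gives
\[
\E\prod_{x\in L}g_n^{[\alpha(x)]}(Ax)=\sum_y\prod_{x\in L}w(y(x)).
\]
Here $y$ runs over the group of maps $L\to\Gamma$ such that every coordinate of $\alpha y_\nu$ lies in $C_{d_\nu}^\perp$. By~\eqref{eq:codes}, this group contains $\cB|_S$, extended by zero, and each of its elements restricts to a word on $S$. Split the sum into cosets of $\cB|_S$. Each coset contributes a multiple of a value of $F_w$, so the sum is zero.

For two independent random affine maps $A,A'$, the $2(r+1)$ images of an affine basis are affinely independent with probability $1-o(1)$. In that case the two restrictions of a uniform polynomial of degree at most $d_\nu$ are independent. (A polynomial on one image, written homogeneously in its barycentric coordinates, extends to one that vanishes on the other.) Hence $\E|t_{L,\alpha}(g_n)|^2\to0$. In the same way, the values of $g_n$ are pairwise independent with expectation $w(0)=1$, so the mean of $g_n$ tends to $1$ in probability. Suitable outcomes of the random choices give the required functions.
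\end{proof}

\section{Tests over a fixed field}\label{sec:tests}

For $h\in\F_p^n$ define $N_hf(x)=\prod_{j\in\F_p}f(x+jh)$. This operation uses $p$ values of $f$, and we show that it can replace $p-1$ multiplicative derivatives.

\begin{lemma}\label{lem:line}
Let $s\ge p-1$ and $\varepsilon>0$. If $|f|\le1$ and $\|f\|_{U^{s+p-1}}\ge\varepsilon$, then $\E_h\|N_hf\|_{U^s}=\Omega_{p,s,\varepsilon}(1)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:TZ}(i), $f$ correlates with some $\e(R)$ of degree less than $s+p-1$. Let $\partial_h$ be the additive derivative. Modulo $p$, the operator $\sum_{j<p}(1+\partial_h)^j$ equals $\partial_h^{p-1}$. Both $\partial_h^{p-1}R$ and $pR$ have degree less than $s$, and hence so does $\sum_jR(\cdot+jh)$. Thus replacing $f$ by $f\e(-R)$ does not change $\|N_hf\|_{U^s}$, and we may assume $|\E f|=\Omega(1)$.

Let $\eta>0$. There is a factor $\mathcal F$ of degree $s-1$ and length $O_{p,s,\eta}(1)$ such that $g=\E(f|\mathcal F)$ satisfies $\|(f-g)\overline g\|_{U^s}\le\eta$. Indeed, if this fails, then $f-g$ correlates with $g\,\e(R')$ for some $R'$ of degree less than $s$, and adjoining $R'$ to the factor raises $\|g\|_2^2$ by $\Omega_{p,s,\eta}(1)$. By Lemma~\ref{lem:CS},
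\[
\Bigl|\E_{x,h}N_hf(x)\overline{N_hg(x)}-\E_{x,h}\prod_{j\in\F_p}|g(x+jh)|^2\Bigr|\le p\eta .
\]
We have $\E|g|^2\ge|\E f|^2$. So by Szemer\'edi's theorem in $\F_p^n$~\cite{FK}, in its counting form, the second average is at least some $\tau>0$ that does not depend on $\eta$. Take $\eta=\tau/2p$. Each $N_hg$ is $(s-1,O(1))$-structured, and the lemma follows from~\eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $k+1=s+a(p-1)$, where $1\le s<2p$ and either $a=0$ or $s\ge p-1$. Let $L=\{0,1\}^s\times\F_p^a$, with $\alpha(x)=(-1)^{x_1+\dots+x_s}$. Then $|L|\le4^pp^{(k+1)/(p-1)}$, and
\[
t_{L,\alpha}(f)=\E_{h_1,\dots,h_a}\|N_{h_1}\cdots N_{h_a}f\|_{U^s}^{2^s}\ge0 .
\]
The nonzero points of $L$ are covered by $k+1$ hyperplanes of the form $x_i=j$ with $j\ne0$. So $t_{L,\alpha}(f)\le\|f\|_{U^{k+1}}$ for $|f|\le1$. Conversely, $a$ applications of Lemma~\ref{lem:line} show that $\|f\|_{U^{k+1}}\ge\varepsilon$ implies $t_{L,\alpha}(f)=\Omega_{p,k,\varepsilon}(1)$.

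The test chooses a random affine map $A$, computes $z=\sum_{x\in L}\alpha(x)\ff(Ax)$, and accepts with probability $(1+\mathrm{Re}\,\ep(z))/2$. Its overall acceptance probability is $(1+t_{L,\alpha}(\ep(\ff)))/2$.

Let $D_n$ consist of all $\F_p$-valued functions of a single non-classical polynomial of degree at most $k$. It has $p^{O_{p,k}(n^k)}$ elements by~\cite[Lemma 1.7]{TZ}, and so $\{D_n\}$ is a proper dual. For $\mathrm g\in D_n$ the function $\ep(\mathrm g)$ is $(k,O(1))$-structured. Conversely, each $\e(R)$ of degree at most $k$ is a bounded linear combination of such functions. By~\eqref{eq:dual} and Theorem~\ref{thm:TZ}(i), $\|\ep(\ff)\|_{u(D_n)}$ is small exactly when $\|\ep(\ff)\|_{U^{k+1}}$ is small. So this family has degree $k$, and the test above is a correlation test for it.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the cost of degree $k$ up to a constant factor over each fixed field. Uniformly in the field, we have proved only the lower bound $\Omega(k^2)$. The method stops there because a pattern with a large multiple of $k^2$ points need not lie on a curve of degree less than $k$. On a surface, Lemma~\ref{lem:rigid} would have to allow projections onto curves, and the resulting words need not cancel in pairs.

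\begin{prob}
Can $C\sqrt q$ be replaced by $q^{o(1)}$ in Theorem~\ref{thm:main}?
\end{prob}

By the argument of Section~\ref{sec:char}, it would suffice to prove Theorem~\ref{thm:zero} for patterns with $k^A$ points, for every fixed $A$ and all large $k$. The patterns that escape the conclusion of that theorem are related to the norming systems of Cho, Conlon, Lee, Skokan and Versteegen~\cite{CCLSV}, although no triangle inequality is required of them.

\begin{prob}
For fixed $p$, is every correlation testable proper dual of degree $k$ testable with $O_p(p^{k/(p-1)})$ queries?
\end{prob}

\end{document}
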